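\documentclass[eqsecnum,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Res}{\textrm{Res}\,}

\begin{document}
\title{Positive Sum Rules for the Spectral Zeta Function on Warped Product Manifolds of Even Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we determine whether warping raises or lowers the functional determinant, the heat trace and the Casimir energy on manifolds $I\times_f N$ of arbitrary even dimension $D$. We show that the WKB terms which make up the determinant of the conformal Laplacian $Y$ are the moments of a single function, and we prove that this function is nonnegative. It follows that the Euclidean metric is the unique minimizer of $(-1)^{D/2}\ln\det Y$ among the rotationally symmetric metrics on the ball that are Euclidean near the boundary. The same holds for the product metric among the warped metrics conformal to it on $S^1\times S^{D-1}$, $D\geq4$. For flat fibers we find the sign of the Casimir energy and of all higher heat kernel coefficients. No smallness of the warping is assumed.
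\end{abstract}
\maketitle

\section{Introduction}

The spectral zeta function $\zeta(s)=\sum\lambda^{-s}$ of a Laplace type operator encodes the functional determinant $\exp\{-\zeta'(0)\}$, the Casimir energy $\frac12\zeta(-1/2)$ and the coefficients of the heat kernel expansion \cite{kirsten}. These quantities are obtained by analytic continuation, so their signs cannot be read from the spectrum. It is therefore difficult to decide whether a given deformation of the geometry makes them increase or decrease.

On surfaces the determinant is maximal at constant curvature \cite{onofri,ops}. In even dimension $D$ the natural operator is the conformal Laplacian $Y$. Branson conjectured that the round metric on $S^D$ minimizes $(-1)^{D/2}\ln\det Y$ among conformal metrics of equal volume. Proofs have been published for $D=4$ \cite{bo,bcy} and $D=6$ \cite{branson}; see \cite{orsted} for a recent survey. They start from the explicit heat kernel coefficient with $D$ derivatives, and so treat one dimension at a time. For the Casimir energy and the heat trace of a deformed plane, Fischetti, Wallis and Wiseman found a definite sign at second order in the deformation \cite{fww18}. They conjectured a global version on the two-sphere \cite{fww20}.

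Warped products $I\times_fN$ allow large deformations to be studied in every dimension, and they include the geometries of brane models \cite{rs}. Fucci and Kirsten \cite{fk} continued their spectral zeta function, for arbitrary $f$, by means of the WKB expansion. They raised the question of how the geometry affects the Casimir energy, and noted that their formulas contain a term that has to be computed numerically for each $f$.

In this paper we obtain signs without evaluating the WKB coefficients. The central result is Theorem \ref{thm1}. For a compactly supported deformation of a cone, the WKB functionals of \emph{all} orders are the moments of one nonnegative function, which does not depend on $N$. Theorem \ref{thm2} deduces sharp extremal properties of $\det Y$ in every even dimension. Theorem \ref{thm3} gives the signs of the heat trace remainder and of the Casimir energy for flat fibers. All our deformations depend on the radial coordinate only, and we do not settle either of the two conjectures on the sphere.

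Sum rules of the kind we use go back to Zakharov and Faddeev \cite{zf}. They were applied to eigenvalue bounds in \cite{ggm,lw} and to the vacuum energy of interfaces in \cite{gjqw}, and Theorem \ref{thm3} is a fairly direct application of this method. There, positivity comes from the fact that a transmission probability is at most one. On a cone this is not enough, since the background itself reflects and a deformation can reduce the reflection. The new ingredient is that it cannot do so on average over the logarithm of the spectral parameter. Our proof combines convexity with Jensen's formula, in the spirit of Killip and Simon \cite{ks}.

The paper is organized as follows. Section \ref{sec2} introduces the zeta function. Sections \ref{sec3} and \ref{sec4} contain the WKB estimates and the analytic continuation. The sum rules and their positivity are proved in section \ref{sec5} and applied to the determinant in section \ref{sec6}. Flat fibers are treated in section \ref{sec7}.

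\section{The Spectral Zeta Function}\label{sec2}

Let $N$ be a closed Riemannian manifold of odd dimension $d$, let $D=d+1$, and let $f>0$ be smooth on a compact interval $I$. In the coordinate $y\in J=[y_-,y_+]$ defined by $\diff y=\diff r/f$, the line element of $M=I\times_fN$ is
\begin{equation}
\diff s^2=\diff r^2+f^2\diff\Sigma^2=e^{2\phi(y)}\left(\diff y^2+\diff\Sigma^2\right),\qquad f=e^{\phi}.
\end{equation}
A prime on a function of $y$ will always denote $\diff/\diff y$. We compare $f$ with $f_0=e^{\beta y}$, $\beta\geq0$, which describes a cylinder if $\beta=0$ and the cone $f_0=\beta r$ otherwise. We write
\begin{equation}
\phi(y)=\beta y+\psi(y),
\end{equation}
where $\psi$ is smooth and vanishes near $y_\pm$. A subscript $0$ refers to $f_0$.

Consider $Y=-\Delta_M+\frac{d-1}{4d}R_M$ with Dirichlet boundary conditions. We assume that $-\Delta_N+\frac{d-1}{4d}R_N$ is nonnegative, and denote its eigenvalues by $\nu^2$ and their multiplicities by $d(\nu)$. Its zeta function $\zeta_N(s)=\sum_{\nu>0}d(\nu)\nu^{-2s}$ has at most simple poles, located at $s=d/2-i$ with $i\in\mathbb N_0$. By conformal covariance, the eigenvalue problem for $Y$ separates into the Dirichlet problems $-u''+\nu^2u=\lambda f^2u$ on $J$.

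For $\nu>0$ let $u$ solve
\begin{equation}\label{ode}
u''=\nu^2n^2u,\qquad n=\sqrt{1+z^2f^2},
\end{equation}
with $u(y_-)=0$ and $u'(y_-)=1$, and set $\mathcal D(\nu,z)=\ln[u(y_+)/u_0(y_+)]$. This function vanishes at $z=0$. We apply the contour integral method \cite{kirsten,fk} and integrate by parts. The contribution of the mode $\nu$ to $\delta\zeta=\zeta-\zeta_0$ is then
\begin{equation}\label{rep}
\delta\zeta_\nu(s)=\frac{2s\sin\pi s}{\pi}\,\nu^{-2s}\int_0^\infty z^{-2s-1}\mathcal D(\nu,z)\,\diff z,\qquad \frac12<\Re(s)<1 .
\end{equation}

\section{The WKB Approximation}\label{sec3}

We need the WKB expansion for complex $\nu$ as well. The functions $\mathcal S^{-1/2}\exp(\pm\int\mathcal S)$ solve (\ref{ode}) exactly when
\begin{equation}
\mathcal R=\nu^2n^2-\mathcal S^2-\mathcal S^{1/2}\big(\mathcal S^{-1/2}\big)''
\end{equation}
vanishes. Solving $\mathcal R=0$ in powers of $\nu$ and truncating, we obtain
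\begin{equation}
\mathcal S=\nu n+\sum_{j=1}^{L}\nu^{1-2j}S_j .
\end{equation}
Here $n^{2j-1}S_j$ is a real polynomial in the derivatives of $\ln n$, and each of its monomials contains $2j$ derivatives. With $\theta=z^2f^2/n^2$ we have
\begin{equation}\label{theta}
(\ln n)'=\theta\phi',\qquad \theta'=2\theta(1-\theta)\phi'.
\end{equation}
Hence $S_j=O(\theta n^{1-2j})$ and, for large $|\nu n|$, $\mathcal R=O(\theta|\nu n|^{-2L})$.

Let $\Re\nu\geq0$ and $z>0$, and let $\Lambda=|\nu|(1+|z|)$ be large. Since $|\Re\,\nu^{1-2j}|\leq(2j-1)|\nu|^{-2j}\Re\nu$, we have $\Re\,\mathcal S\geq0$. The kernel of the Volterra equation for the error is therefore bounded, and the Liouville--Green argument \cite[Ch.~6]{olver} applies. It states that on an interval where $\mathcal V=\int|\mathcal R/\mathcal S|\,\diff y\leq1$ there are solutions
\begin{equation}\label{lg}
u_\pm=\mathcal S^{-1/2}e^{\pm\int\mathcal S}(1+\varepsilon_\pm),\qquad |\varepsilon_\pm|+|\varepsilon_\pm'/\mathcal S|=O(\mathcal V),
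\end{equation}
with $\varepsilon_+$ vanishing at the left endpoint and $\varepsilon_-$ at the right one. On $J$ we have $\mathcal V=O(\Lambda^{-2L-1})$. If $\beta=1$ and $f$ is extended by $e^y$, the same bound holds on $[y_-,\infty)$, because $\theta\,\diff y=\diff n/n$ for $y\geq y_+$.

Let us define
\begin{equation}
\ell(z)=\int_J(n-n_0)\,\diff y,\qquad \mathcal M_j(z)=\int_J(S_j-S_{j,0})\,\diff y .
\end{equation}
These functions are $O(z^2)$ as $z\to0$. As $z\to\infty$ they are $O(z)$ and $O(z^{1-2j})$, respectively. For real $\nu$, (\ref{lg}) gives
\[
u(y_+)=\frac{\exp\int_J\mathcal S}{2\sqrt{\mathcal S(y_-)\mathcal S(y_+)}}\left(1+O(\Lambda^{-2L-1})\right).
\]
Since $\mathcal S=\mathcal S_0$ at the endpoints, we conclude that
\begin{equation}\label{Dexp}
\mathcal D(\nu,z)=\nu\ell(z)+\sum_{j=1}^L\nu^{1-2j}\mathcal M_j(z)+\mathcal E(\nu,z),\qquad \mathcal E=O(\Lambda^{-2L-1}).
\end{equation}
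For real $\nu$ the argument also applies in a fixed small complex disk around $z=0$, where $\Re\,n$ is bounded below. In that disk $\mathcal E$ is holomorphic in $z^2$, and $\mathcal E(\nu,0)=0$.

\section{Analytic Continuation}\label{sec4}

Take $L=D/2$ and insert (\ref{Dexp}) into (\ref{rep}). The modes $\nu>0$ contribute $Z(s)+\sum_{j=0}^{L}A_j(s)$ to $\delta\zeta(s)$, where
\begin{align}
Z(s)&=\frac{2s\sin\pi s}{\pi}\sum_{\nu>0}d(\nu)\nu^{-2s}\int_0^\infty z^{-2s-1}\mathcal E(\nu,z)\,\diff z,\\
A_0(s)&=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\,\zeta_N\Big(s-\frac12\Big)\int_J\left(f^{2s}-f_0^{2s}\right)\diff y,\\
A_j(s)&=\frac{2s\sin\pi s}{\pi}\,\zeta_N\Big(s+j-\frac12\Big)\int_0^\infty z^{-2s-1}\mathcal M_j(z)\,\diff z,\qquad j\geq1 .
\end{align}
The series and the integrals in $Z(s)$ converge for $-1<\Re(s)<1$. To reach the region $\Re(s)>D/2$, where the sum over modes defines $\delta\zeta$, we subtract Taylor polynomials in $z^2$ near $z=0$. By Cauchy's estimates, the Taylor coefficients of $\mathcal E$ are $O(\nu^{-2L-1})$. The decomposition is therefore valid as an identity of meromorphic functions, and $Z(s)=O(s^2)$ at $s=0$.

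A zero mode on $N$ contributes $\frac{2s\sin\pi s}{\pi}\int_0^\infty p^{-2s-1}\mathcal D\,\diff p$, where $\mathcal D$ is now formed from $u''=p^2f^2u$. This function is $O(p^2)$ at the origin, and equals $p\,\delta L+O(1/p)$ at infinity, with
\begin{equation}
\delta L=\int_J(f-f_0)\,\diff y .
\end{equation}
The continued integral is thus regular at $s=0$, and this contribution is also $O(s^2)$.

Only the poles of $\zeta_N$ are left to contribute to the derivative at $s=0$. In terms of
\begin{equation}\label{Ij}
\mathcal I_j=(-1)^{j-1}\int_0^\infty\mathcal M_j(z)\,\frac{\diff z}{z}
\end{equation}
we obtain
\begin{equation}\label{det}
\ln\frac{\det Y_f}{\det Y_{f_0}}=2\,\Res\zeta_N\Big(-\frac12\Big)\int_J\psi\,\diff y+2\sum_{j=1}^{D/2}(-1)^j\,\Res\zeta_N\Big(j-\frac12\Big)\,\mathcal I_j .
\end{equation}
Using $\theta$ as the integration variable in (\ref{Ij}) shows that
\begin{equation}\label{local}
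\mathcal I_j=\int_J\big[\mathcal L_j(\phi)-\mathcal L_j(\beta y)\big]\diff y,
\end{equation}
where $\mathcal L_j$ is a universal polynomial in $\phi',\phi'',\dots$ with $2j$ derivatives in each monomial. The first two functionals, computed in the appendix, are
\begin{equation}\label{I12}
\mathcal I_1=\frac1{12}\int_J\psi'^2\,\diff y,\qquad
\mathcal I_2=\frac1{720}\int_J\left[3\psi''^2+2\psi'^2\left(6\beta^2+4\beta\psi'+\psi'^2\right)\right]\diff y .
\end{equation}
We next show that all of them are nonnegative.

\section{Sum Rules on the Cone}\label{sec5}

In this section $\beta=1$ and $f$ is extended to the real line by $e^y$.

\subsection{The Jost function}

Consider
\begin{equation}\label{ode2}
u''=\left(\nu^2+p^2f^2\right)u .
\end{equation}
Let $u_K$ be the solution equal to $K_\nu(pe^y)$ for $y\geq y_+$, and $u_I$ the solution equal to $I_\nu(pe^y)$ for $y\leq y_-$. The Jost function
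\begin{equation}
F(\nu,p)=u_Ku_I'-u_K'u_I
\end{equation}
is entire in $\nu$ and holomorphic for $|\arg p|<\pi$. It satisfies $\overline{F(\nu,p)}=F(\bar\nu,\bar p)$ and equals $1$ when $f=f_0$.

We first show that
\begin{equation}\label{nozero}
F(\nu,p)\neq0\quad\textrm{if}\quad \Re\nu\geq0,\quad \Re p\geq0,\quad p\neq0,\quad \Im\nu\,\Im p\geq0 .
\end{equation}
By conjugation we may assume $\Im\nu\geq0$ and $\Im p\geq0$. Suppose that $F=0$, so that $u=u_I$ is a multiple of $u_K$. The flux $\Im(\bar uu')$ has derivative $(\Im\nu^2+f^2\Im p^2)|u|^2\geq0$. Its limit at $-\infty$ is nonnegative, and is positive if $\nu=ik$ with $k>0$. Its limit at $+\infty$ is nonpositive, and is negative if $p$ is imaginary. Hence the flux vanishes identically, and $\nu$ and $p$ are real. But then $uu'$ is strictly increasing and tends to zero at both ends, which is impossible.

This argument, and all the estimates below, apply uniformly to the family $f_\sigma^2=f_0^2+\sigma(f^2-f_0^2)$, $0\leq\sigma\leq1$. On the set (\ref{nozero}) we define $\ln F$ by continuity in $\sigma$, starting from zero. Variation of the Wronskian gives
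\begin{equation}\label{var}
\partial_\sigma\ln F=\frac{p^2}{F}\int_J\left(f^2-f_0^2\right)u_Ku_I\,\diff y .
\end{equation}
We now estimate $F$ in three regimes, always with $\Re\nu\geq0$ and $\Re p\geq0$.

First, let $\nu$ be bounded and $p\to0$. We have $F=1+p^2\int_J(f^2-f_0^2)K_\nu(pe^y)u_I\,\diff y$. On $J$, $u_I=O(|p|^{\Re\nu})$ and $K_\nu=O(|p|^{-\Re\nu}|\ln|p||)$. Therefore
\begin{equation}\label{small}
F=1+O(|p|).
\end{equation}

Second, let $p=\nu z$ with $z>0$ and $\Lambda$ large. The solution $u_K$ is a multiple of the solution $u_-$ of (\ref{lg}) on $[y_-,\infty)$, so that $-u_K'/u_K=\nu n(1+O(\Lambda^{-1}))$ on $J$. The function $\Re(\bar\nu\,\bar u_Iu_I')$ has derivative $\Re\nu\,(|u_I'|^2+|\nu n u_I|^2)$ and a nonnegative limit at $-\infty$. It is thus nonnegative, which implies $|u_I'+\nu nu_I|^2\geq|u_I'|^2+|\nu nu_I|^2$. Consequently
\begin{equation}\label{green}
|u_Ku_I'|+\Lambda|u_Ku_I|\leq C|F|\quad\textrm{on }J .
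\end{equation}
By (\ref{lg}), the values of $u_K$ and $u_K'$ at $y_-$ are those for $f_0$ multiplied by $(1+O(\Lambda^{-2L-1}))\exp\int_J(\mathcal S-\mathcal S_0)$. We evaluate the Wronskian at $y_-$ and control the errors with (\ref{green}) for $f_0$. The result is
\begin{equation}\label{Fexp}
\ln F(\nu,\nu z)=\nu\ell(z)+\sum_{j=1}^L\nu^{1-2j}\mathcal M_j(z)+O(\Lambda^{-2L-1})
\end{equation}
for every $L$. In addition, (\ref{var}) and (\ref{green}) give
\begin{equation}\label{born}
|\ln F(\nu,\nu z)|\leq C|p|^2/\Lambda .
\end{equation}

Third, let $\nu$ be fixed and $p\to\infty$. We repeat the previous argument with $\mathcal S=pf$, for which $\mathcal V=O(1/|p|)$. The bound $|u_Ku_I'|+|u_K'u_I|=O(1)$ for $f_0$ now follows from Hankel's expansions of the Bessel functions. This yields
\begin{equation}\label{large}
F=e^{p\,\delta L}\left(1+O(1/|p|)\right).
\end{equation}

\subsection{The dispersion relation}

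For imaginary $\nu$ all explicit terms in (\ref{Fexp}) are imaginary. Take the geometric mean of the resulting bound on $\ln|F|$ with (\ref{born}), and use (\ref{nozero}) and (\ref{small}) when $\Lambda$ is bounded. For all $k,\tau>0$ and every $L$ we find
\begin{equation}\label{decay}
\big|\ln|F(ik,i\tau)|\big|\leq C_L\,\tau\,(1+k+\tau)^{-L}.
\end{equation}

Fix $z>0$. The function $G(\nu)=\ln F(\nu,\nu z)-\nu\ell(z)$ is holomorphic for $\Re\nu>0$ and real on the real axis. By (\ref{small}) and (\ref{Fexp}) it is bounded and continuous on the closed half-plane. Poisson's formula then gives
\begin{equation}
G(\nu)=\frac{2\nu}{\pi}\int_0^\infty\frac{\ln|F(ik,ikz)|}{k^2+\nu^2}\,\diff k,\qquad \nu>0 .
\end{equation}
Expanding for large $\nu$ and comparing with (\ref{Fexp}), we obtain
\begin{equation}
(-1)^{j-1}\mathcal M_j(z)=\frac2\pi\int_0^\infty k^{2j-2}\ln|F(ik,ikz)|\,\diff k .
\end{equation}
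The bound (\ref{decay}) allows us to integrate against $\diff z/z$ and to exchange the order of integration, so that
\begin{equation}\label{moments}
\mathcal I_j=\frac2\pi\int_0^\infty k^{2j-2}\omega(k)\,\diff k,\qquad \omega(k)=\int_0^\infty\ln|F(ik,i\tau)|\,\frac{\diff\tau}{\tau}.
\end{equation}

\subsection{Positivity of $\omega$}

Fix $k>0$ and set $F_\pm(p)=F(\pm ik,p)$. The solution $u_K$ is even in $\nu$, so for $y\leq y_-$
\begin{equation}
u_K=\frac{\pi}{2i\sinh\pi k}\left[F_+\,I_{-ik}(pe^y)-F_-\,I_{ik}(pe^y)\right].
\end{equation}
For $p=i\tau$ the equation (\ref{ode2}) is real and the flux of $u_K$ is constant. At $+\infty$ the flux equals $-\pi/2$. As $y\to-\infty$ we have $I_{\pm ik}(i\tau e^y)\sim c_\pm e^{\pm iky}$, with $|c_\pm|^2=e^{\mp\pi k}\sinh(\pi k)/(\pi k)$. Equating the fluxes at the two ends gives
\begin{equation}
|F_+(i\tau)|^2=1-\epsilon+\epsilon\,|F_-(i\tau)|^2,\qquad \epsilon=e^{-2\pi k}.
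\end{equation}
By concavity of the logarithm,
\begin{equation}\label{amgm}
\ln|F_+(i\tau)|\geq\epsilon\ln|F_-(i\tau)| .
\end{equation}

We now compare the averages of $\ln|F_+|$ and $\ln|F_-|$. By (\ref{nozero}), the quotient $w=F_-/F_+$ is holomorphic on the quadrant $0\leq\arg p\leq\pi/2$, $p\neq0$. By (\ref{small}) and (\ref{large}), $w-1$ is $O(|p|)$ at the origin and $O(1/|p|)$ at infinity. In particular $w$ has finitely many zeros $p_l$ in the quadrant. On the positive real axis $w=\exp(-2i\,\Im\ln F_+)$, and $\Im\ln F_+$ tends to zero at both ends. Thus $|w|=1$ on this axis, and the total change of $\arg w$ along it is zero.

Consider the continuous function
\[
\mu(\alpha)=\int_0^\infty\ln|w(\tau e^{i\alpha})|\,\frac{\diff\tau}{\tau},\qquad \mu(0)=0 .
\]
On a ray free of zeros, the Cauchy--Riemann equations show that $\diff\mu/\diff\alpha$ is minus the change of $\arg w$ along the ray. By the argument principle, this equals $2\pi$ times the number of zeros with $\arg p_l<\alpha$. Integrating in $\alpha$, we obtain
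\begin{equation}\label{jensen}
\int_0^\infty\ln|F_-(i\tau)|\,\frac{\diff\tau}{\tau}=\omega(k)+2\pi\sum_l\Big(\frac\pi2-\arg p_l\Big)\geq\omega(k).
\end{equation}
Integrating (\ref{amgm}) and using (\ref{jensen}), we find $\omega(k)\geq\epsilon\,\omega(k)$. Since $\epsilon<1$, this means that $\omega(k)\geq0$.

Finally, by (\ref{local}), the substitution $y\to y/\beta$ reduces any $\beta>0$ to $\beta=1$ at the cost of a factor $\beta^{2j-1}$. Since $\mathcal I_j$ is a polynomial in $\beta$, the case $\beta=0$ follows by continuity. We have proved the following.

\begin{theorem}\label{thm1}
For $\beta=1$ and every smooth compactly supported $\psi$, the function $\omega$ in (\ref{moments}) is nonnegative and rapidly decreasing, and $\mathcal I_j=\frac2\pi\int_0^\infty k^{2j-2}\omega(k)\,\diff k$ for all $j\geq1$. For every $\beta\geq0$ and every $j\geq1$ one has $\mathcal I_j\geq0$.
\end{theorem}

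\section{Zeta Regularized Functional Determinant}\label{sec6}

Let $N$ be the unit sphere $S^d$. Then $\nu=l+\frac{d-1}{2}$ with $l\in\mathbb N_0$, and for $\nu>0$
\begin{equation}
d(\nu)=\frac{2}{(D-2)!}\prod_{i=0}^{D/2-2}\left(\nu^2-i^2\right)=\sum_{j=1}^{D/2}(-1)^{D/2-j}c_j\,\nu^{2j-2},\qquad c_j\geq0 .
\end{equation}
This polynomial vanishes at the positive integers below $\frac{d-1}{2}$, so $\zeta_N$ is a finite combination of Riemann zeta functions. It is regular at $-1/2$, and its residue at $j-1/2$ is $(-1)^{D/2-j}c_j/2$. All the signs in (\ref{det}) therefore agree:
\begin{equation}\label{sphere}
(-1)^{D/2}\ln\frac{\det Y_f}{\det Y_{f_0}}=\sum_{j=1}^{D/2}c_j\,\mathcal I_j\;\geq\;0 .
\end{equation}
For $\beta=1$ the reference manifold is a Euclidean annulus, and (\ref{sphere}) reads
\begin{equation}
(-1)^{D/2}\ln\frac{\det Y_f}{\det Y_{f_0}}=\frac{4}{\pi(D-2)!}\int_0^\infty\omega(k)\prod_{i=0}^{D/2-2}\left(k^2+i^2\right)\diff k .
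\end{equation}
For $D=2$ this equals $\frac16\int\psi'^2\diff y$, which is Polyakov's formula. For $D=4$ it equals $\mathcal I_2$, in agreement with \cite{bo}. For $D\geq4$ we may keep only the term $j=2$ in (\ref{sphere}), whose coefficient is
\begin{equation}
c_2=720\,C_D,\qquad C_D=\frac{\left[(D/2-2)!\right]^2}{360\,(D-2)!}.
\end{equation}

To pass to the ball and to closed manifolds we use the conformal variation formula \cite{bo,branson}. If $Y_g$ is invertible and $\psi$ vanishes near the boundary, if there is one, then
\begin{equation}\label{pol}
\ln\frac{\det Y_{e^{2\psi}g}}{\det Y_g}=-2\int_0^1\diff\sigma\int_M\psi\;a\big(x;e^{2\sigma\psi}g\big)\,\diff V_{e^{2\sigma\psi}g},
\end{equation}
where $a$ is the local coefficient of $t^0$ in the heat kernel expansion.

Consider first a smooth rotationally symmetric metric on the ball that coincides with the metric of the Euclidean unit ball near the boundary. Up to isometry it is $e^{2\psi}|\diff x|^2$ with $|x|=e^y$, where $\psi$ is smooth, radial and zero near $|x|=1$. In this case (\ref{pol}) is a sum of integrals of monomials $\psi\,\nabla^{j_1}\psi\cdots\nabla^{j_m}\psi$ with $j_1+\dots+j_m=D$. After one integration by parts in the terms with $m=1$, we may assume $1\leq j_i<D$.

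Put $\psi_\eta=\chi(\ln|x|/\ln\eta)\,\psi$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and equal to $0$ on $[2,\infty)$. As $\eta\to0$, the functions $\psi_\eta$ stay bounded and converge to $\psi$ almost everywhere. Moreover $\nabla^j\psi_\eta\to\nabla^j\psi$ in $L^{D/j}$ for $1\leq j<D$. Indeed, the derivatives of order $j$ of the cutoff are $O(|x|^{-j}/|\ln\eta|)$ and are supported in $\eta^2\leq|x|\leq\eta$. By H\"older's inequality and dominated convergence, the integrals (\ref{pol}) converge. For $\psi_\eta$ the expression (\ref{pol}) is the same on the ball as on an annulus, so (\ref{sphere}) applies with $\beta=1$. Since $6+4\psi'+\psi'^2\geq2$, formula (\ref{I12}) gives $\mathcal I_2\geq\frac1{180}\int\psi_\eta'^2\,\diff y$, and we may let $\eta\to0$.

Consider next $S^1\times_fS^d$ with $d\geq3$, where $Y$ is positive and $\phi=\ln f$ is periodic in $y$. On a long cylinder choose $\psi_h$ equal to $\phi$ on $h$ consecutive periods, and cut it off in the two adjacent periods in a way independent of $h$. By (\ref{pol}), the change of $\ln\det Y$ on the cylinder is $h$ times the change on the closed manifold, plus $O(1)$. We apply (\ref{sphere}) with $\beta=0$, divide by $h$, and let $h\to\infty$. If $\phi$ is constant, then the $\mathcal I_j$ of $\psi_h$ stay bounded by (\ref{local}), so the determinant on the closed manifold is unchanged. The two arguments give the following result.

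\begin{theorem}\label{thm2}
Let $D\geq4$ be even.

(i) Let $g=e^{2\psi}|\diff x|^2$ be a smooth rotationally symmetric metric on the unit ball of $\mathbb R^D$, with $\psi=0$ near the boundary. With Dirichlet boundary conditions,
\[
(-1)^{D/2}\ln\frac{\det Y_g}{\det Y_{\rm Eucl}}\geq4C_D\int_{-\infty}^0\psi'^2\,\diff y .
\]
Hence the Euclidean metric is the unique minimizer of $(-1)^{D/2}\ln\det Y$ in this class.

(ii) For every metric $g=e^{2\phi(y)}(\diff y^2+\diff\Omega^2)$ on $S^1\times S^{D-1}$, with a circle of any length,
\[
(-1)^{D/2}\ln\frac{\det Y_g}{\det Y_{\rm prod}}\geq C_D\int_{S^1}\left(3\phi''^2+2\phi'^4\right)\diff y ,
\]
where $Y_{\rm prod}$ corresponds to $\phi=0$. Hence the minimizers are exactly the metrics with constant $\phi$.
\end{theorem}

\section{Heat Kernel and Casimir Energy for Flat Fibers}\label{sec7}

When the fiber is flat, a sum rule holds at each value of the spectral parameter. Let $M=\mathbb R\times_f\mathbb R^d$ with $d$ odd, and let $f=1$ outside a compact interval. For the operator $-\Delta_M+\xi R_M$, the modes with transverse momentum of length $\nu$ satisfy
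\begin{equation}\label{flat}
-u''+(\nu^2+Q)u=\lambda f^2u,\qquad Q=\Big(\xi-\frac{d-1}{4d}\Big)f^2R_M .
\end{equation}
We assume that the operator is nonnegative. This is the case for the Laplacian and for $Y$, and therefore for all $0\leq\xi\leq\frac{d-1}{4d}$.

Equation (\ref{flat}) is the Schr\"odinger equation with potential $U_\lambda=Q+\lambda(1-f^2)$ at energy $E=\lambda-\nu^2$. Let $a_\lambda(E)$ be its inverse transmission coefficient. Relative to flat space and per unit volume of the fiber, the counting function and the heat trace are defined through the spectral shift function \cite{yafaev}:
\begin{equation}\label{count}
\mathcal N(\lambda)=-\frac{\gamma_d}{\pi}\int_0^\infty\nu^{d-1}\arg a_\lambda(\lambda-\nu^2+i0)\,\diff\nu,\qquad K(t)=t\int_0^\infty e^{-t\lambda}\mathcal N(\lambda)\,\diff\lambda,
\end{equation}
where $\gamma_d=\textrm{vol}(S^{d-1})/(2\pi)^d$. It does not matter whether the imaginary part is given to $\lambda$ or to $-\nu^2$. Indeed, multiplying (\ref{flat}) by $\bar u$ and integrating shows that $a_\lambda$ has no zero when both imaginary parts are nonnegative and one is positive.

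We use the following classical facts \cite{zf,dt}. The function $\ln a_\lambda(E)$ is holomorphic for $\Im E>0$, with at most finitely many logarithmic singularities on the real axis. For $E>0$ one has $|a_\lambda|\geq1$. For large $|E|$, uniformly in the closed upper half-plane,
\[
\ln a_\lambda(E)\sim\sum_{j\geq1}\alpha_j\,(-E)^{1/2-j},
\]
where $\alpha_j$ is the integral of a real differential polynomial of degree $j$ in $U_\lambda$.

Fix $\lambda>0$ and put $H(E)=(\lambda-E)^{d/2-1}\ln a_\lambda(E)$. Because $d$ is odd, $H$ has an expansion at infinity in integer powers of $E$ with real coefficients. The coefficient $h(\lambda)$ of $1/E$ is a polynomial in $\lambda$ of degree at most $D/2$. Integration around a large half-disk gives $\int_{\mathbb R}\Im H\,\diff E=-\pi h(\lambda)$. The part $E<\lambda$ of this integral equals $-2\pi\mathcal N(\lambda)/\gamma_d$. For $E=\lambda+k^2$ we have $\Im H=-(-1)^{D/2}k^{d-2}\ln|a_\lambda|$. Therefore
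\begin{equation}\label{polya}
\mathcal N(\lambda)=\frac{\gamma_d}{2}h(\lambda)-(-1)^{D/2}\varrho(\lambda),\qquad \varrho(\lambda)=\frac{\gamma_d}{\pi}\int_0^\infty k^{d-1}\ln|a_\lambda(\lambda+k^2)|\,\diff k\geq0 .
\end{equation}

At these energies the equation reads $u''=-(k^2+\lambda f^2-Q)u$. It has no turning points when $k^2+\lambda$ is large. The argument of section \ref{sec3}, with $Q$ included in $\mathcal R$, then shows that $\ln|a_\lambda|=O((k^2+\lambda)^{-L})$ for every $L$. For bounded $k^2+\lambda$ one has $\ln|a_\lambda|=O(1+|\ln k|)$. Thus $\varrho$ is bounded and rapidly decreasing.

If $\varrho(\lambda)=0$, the reflection coefficient vanishes identically by analyticity. A reflectionless potential is real analytic, so the compactly supported $U_\lambda$ is zero. For $f\not\equiv1$ this can happen for at most one value of $\lambda$.

Let us insert (\ref{polya}) into the heat trace (\ref{count}) and into the zeta function $\zeta(s)=s\int_0^\infty(\lambda+m^2)^{-s-1}\mathcal N(\lambda)\,\diff\lambda$ of a field of mass $m$. The polynomial $h$ produces the first $D/2+1$ terms of the expansion $K(t)\sim\sum_j\mathcal A_jt^{j-D/2}$. Its contribution to $\zeta(-1/2)$ consists of positive powers of $m$, which vanish in the massless limit. We arrive at the following statement.

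\begin{theorem}\label{thm3}
Let $D$ be even, let $f\not\equiv1$ be equal to $1$ outside a compact interval, and let $-\Delta_M+\xi R_M$ be nonnegative on $\mathbb R\times_f\mathbb R^{D-1}$. Then for every $t>0$
\[
(-1)^{D/2+1}\Bigg[K(t)-\sum_{j=0}^{D/2}\mathcal A_j\,t^{j-D/2}\Bigg]=t\int_0^\infty e^{-t\lambda}\varrho(\lambda)\,\diff\lambda>0 .
\]
In particular $(-1)^j\mathcal A_j>0$ for every $j>D/2$. The massless Casimir energy per unit volume of the fiber satisfies
\[
(-1)^{D/2}E_{\rm Cas}=\frac14\int_0^\infty\frac{\varrho(\lambda)}{\sqrt\lambda}\,\diff\lambda>0 .
\]
\end{theorem}

For $D=2$ and $\xi=0$, this extends the perturbative sign of \cite{fww18} to corrugations of arbitrary amplitude and to all $t$. For $D=4$, which is the case of flat three-branes in a five-dimensional spacetime, every such warping has positive Casimir energy.

\section{Concluding Remarks}

We have shown that, for compactly supported deformations of a cone, the WKB functionals of all orders are moments of one nonnegative function $\omega$. Apart from the term linear in $\psi$, the change in the determinant of the conformal Laplacian is the integral of $\omega$ against a polynomial formed from the residues of $\zeta_N$. For spherical fibers this polynomial has a fixed sign. This is what gives extremal results in all even dimensions at once.

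The inequality $\omega\geq0$ also has a Lorentzian reading. For $\nu=ik$ and $p=i\tau$, equation (\ref{ode2}) describes a conformally coupled field of mass $\tau$ in an open Robertson--Walker universe, and $f_0$ corresponds to the Milne universe. The function $F$ is the ratio of the Bogoliubov coefficients $\alpha$ for $f$ and for $f_0$. A temporary change of the expansion history therefore cannot decrease the integral of $\ln|\alpha|$ over $\ln\tau$.

Our method has two limitations. It relies on separation of variables, and so says nothing about conformal factors that vary along $N$. It also uses the scale invariance of the reference metric, which makes the weight $\epsilon$ in (\ref{amgm}) independent of $\tau$. The round sphere does not have this property. We have not proved the corresponding inequality at fixed volume on $S^D$, even for rotationally symmetric metrics, and it would be interesting to know whether it holds.

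\begin{appendix}
\section{The Functionals $\mathcal I_1$ and $\mathcal I_2$}

In the variable $x=\int n\,\diff y$, the function $n^{1/2}u$ satisfies a Schr\"odinger equation with potential $q=v_x+v^2$, where $v=\theta\phi'/(2n)$. Hence
\begin{equation}
\mathcal S\,\diff y=\left(\nu+\frac{q}{2\nu}-\frac{q^2+q_{xx}}{8\nu^3}+\dots\right)\diff x .
\end{equation}
Total derivatives cancel in the difference with $f_0$. Thus $\mathcal M_1$ and $\mathcal M_2$ are the differences of $\frac12\int v^2\diff x$ and of $-\frac18\int(v_x^2+v^4)\,\diff x$, respectively. From (\ref{theta}) we have
\begin{equation}
v_x=\frac{\theta}{2n^2}\left[\phi''+(2-3\theta)\phi'^2\right],\qquad n^{-2}=1-\theta,\qquad \frac{\diff z}{z}=\frac{\diff\theta}{2\theta(1-\theta)} .
\end{equation}
We use $\int_0^1\theta(1-\theta)^{-1/2}\diff\theta=\frac43$, together with $\int_0^1\theta^i(1-\theta)^{1/2}\diff\theta=\frac4{15},\frac{16}{105},\frac{32}{315}$ for $i=1,2,3$. Dropping the total derivative $\phi'^2\phi''$, we find
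\begin{equation}
\mathcal I_1=\frac1{12}\int_J\left(\phi'^2-\beta^2\right)\diff y,\qquad
\mathcal I_2=\frac1{720}\int_J\left[3\phi''^2+2\left(\phi'^4-\beta^4\right)\right]\diff y .
\end{equation}
Since $\int_J\psi'\,\diff y=0$, these are the expressions (\ref{I12}).
\end{appendix}

\end{document}
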